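\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}

\title{The Best Constant in the Local Theory of Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A frame for an $n$-dimensional Hilbert space contains $(1-\epsilon)n$ elements whose normalizations form a Riesz basis for their span, with a constant depending only on $\epsilon$ and the ratio of the frame bounds. For every value of this ratio and all small $\epsilon$, we find the exact value of the best constant. For tight frames it is $1/(1-\sqrt{1-\epsilon})$. More generally, for every $\epsilon$ the sharp lower estimate of restricted invertibility holds, with no loss, together with an upper estimate independent of $\epsilon$, the dimension and the redundancy.
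\end{abstract}

\maketitle

\section{Introduction}

Casazza \cite[Theorem 4.3]{C} proved that a frame for an $n$-dimensional Hilbert space $H_n$ has $(1-\epsilon)n$ elements which form a Riesz basis for their span. The Riesz basis constant depends on $\epsilon$, the frame bounds $A,B$ and the extreme norms of the frame vectors, but not on $n$. Vershynin \cite{V} showed that, once the chosen vectors are normalized, only $\epsilon$ and $\kappa=B/A$ matter. We will show that for $\epsilon\le\epsilon_0(\kappa)$ the best such constant is exactly
\begin{equation}\label{g}
g(\epsilon,\kappa)=\frac{\chi\sqrt{1-\epsilon}+\sqrt{\chi^2(1-\epsilon)+\epsilon}}{\epsilon},
\qquad \chi=\frac{1+\kappa}{2\sqrt\kappa}.
\end{equation}
In fact, for every $0<\epsilon<1$ we find more than $(1-\epsilon)n$ normalized frame vectors whose singular values lie between $1/g(\epsilon,\kappa)$ and a constant $C(\kappa)$ (Theorem \ref{main}). For tight frames the interval is
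\[
[\,1-\sqrt{1-\epsilon},\ C\,],\qquad C\ \text{universal}.
\]
Examples will show that the left endpoint is best possible for all $\epsilon$ and $\kappa$. We do not find the best right endpoint.

The proof uses the following refinement of the solution of the Kadison--Singer problem by Marcus, Spielman and Srivastava \cite{MSS2}.

\begin{theorem}[Kyng, Luh and Song \cite{KLS}]\label{kls}
Let $v_1,\dots,v_m\in\mathbb C^n$ and let $X_1,\dots,X_m$ be independent real random variables with finite support. There are $x_j$ in the support of $X_j$ so that
\[
\Big\|\sum_j(x_j-\E X_j)v_jv_j^*\Big\|\le4\Big\|\sum_j\Var(X_j)(v_jv_j^*)^2\Big\|^{1/2}.
\]
\end{theorem}

Let us compare our result with earlier ones. The lower estimate on its own is a form of the restricted invertibility principle of Bourgain and Tzafriri \cite{BT}. For normalized tight frames it is due to Spielman and Srivastava \cite{SS}, and Srivastava observed that Gaussian vectors make it sharp (see \cite[Section 1]{MSS3}). For other frames it can be extracted from the proofs in \cite[Section 4]{MSS3}. These results give no upper estimate independent of the redundancy. Youssef \cite{Y} obtained two estimates at once. For tight frames his interval is $[1/M,M]$ with $M=(1+\sqrt{1-\epsilon})/(1-\sqrt{1-\epsilon})$, which is about twice \eqref{g}. One can also thin out the frame first, as in Friedland and Youssef \cite{FY}, and then apply restricted invertibility. This gives an interval $[(1-\delta)/g,\,C(\kappa,\delta)]$, where $C(\kappa,\delta)\to\infty$ as $\delta\to0$. What is new here is that one may take $\delta=0$.

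Since the lower estimate is sharp, no error proportional to $n$ can be afforded. We measure every error by the fourth-order frame potential $\eta$ of the given frame. Passing to a random subset of redundancy about $K$, and repairing its frame bounds, costs $O(\eta/K^2)$. Reweighting the subset gains a multiple of $\eta/K$. Our comparison with a deterministic model follows Haagerup and Thorbj{\o}rnsen \cite{HT} and the method of deterministic equivalents \cite{HLN}. The idea of bounding the error by an intrinsic parameter of the coefficients appears in \cite{BBH}. The repair uses the barriers of Batson, Spielman and Srivastava \cite{BSS}, run with random steps as in \cite{SV}.

\section{Local Theory of Weighted Sequences}

A sequence $(f_j)_{j=1}^m$ in $H_n$ is a {\bf frame} with {\bf frame bounds} $A,B>0$ if $AI\le\sum f_jf_j^*\le BI$. It is {\bf tight} if $A=B$, and {\bf normalized} if all $\|f_j\|=1$. A sequence $(f_j)_{j\in\sigma}$ has {\bf Riesz basis constant} $M$ if for all scalars $(a_j)$,
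\[
M^{-1}\Big(\sum|a_j|^2\Big)^{1/2}\le\Big\|\sum a_jf_j\Big\|\le M\Big(\sum|a_j|^2\Big)^{1/2}.
\]
We work over $\mathbb C$; the real case follows by complexification. The trace norm and the Hilbert--Schmidt norm are $\|\cdot\|_1$ and $\|\cdot\|_2$. The $u_j$ are always unit vectors, not necessarily distinct, and $P_j=u_ju_j^*$.

Fix $0<s<1$ and put
\[
r(x)=\frac1{1-s+sx},\qquad q(x)=(x-1)^2r(x).
\]
We have $q''=2r^3$ and
\begin{equation}\label{id}
1-(1-s)r(x)-s(1-s)x=s^2-s^2(1-s)q(x).
\end{equation}
On compact subsets of $(0,\infty)$, the functions $r$, $1/r$, $q$ and each of their derivatives are bounded independently of $s$. For this reason none of our constants will depend on $s$. For positive weights $\omega=(\omega_j)$ let
\[
S(\omega)=\sum_j\omega_jP_j,\qquad
D(\omega)=\sum_j\omega_j^2\,u_j^*r(S(\omega))u_j-\tr q(S(\omega)).
\]

We begin with a weighted form of restricted invertibility. For equal weights, estimates of this type are in \cite{MSS3,R}.

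\begin{proposition}\label{ri}
For any unit vectors $(u_j)_{j=1}^m$ in $H_n$ and any positive weights $\omega$, there is a set $\sigma$ with
\[
|\sigma|\ge s^2n+s^2(1-s)D(\omega)
\]
so that all eigenvalues of the Gram matrix of $(u_j)_{j\in\sigma}$ exceed $(1-s)^2$.
\end{proposition}

\begin{proof}
Let $X$ be a Hermitian matrix, and let $\zeta_j\ge0$ be such that $X+\diag\zeta$ is positive definite, with inverse $W$. We claim that $X$ has a positive definite principal submatrix, possibly empty, of order at least
\[
V=\sum_k(1-\zeta_kW_{kk}).
\]
We use induction on the number of nonzero $\zeta_j$. If there are none, take $X$ itself. Otherwise choose $\zeta_j>0$ and replace it by $\zeta_j+t$. Positive definiteness persists for $t>-1/W_{jj}$. With $\phi=t/(1+tW_{jj})$, the Sherman--Morrison formula shows that the $j$th term of $V$ is multiplied by $1-\phi W_{jj}$, and that $V$ changes by
\[
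\phi\Big[\sum_{k\ne j}\zeta_k|W_{jk}|^2-W_{jj}(1-\zeta_jW_{jj})\Big].
\]
If the bracket is nonnegative, let $t\to\infty$, which deletes the index $j$. If it is negative, then $\zeta_jW_{jj}<1$ and we may take $t=-\zeta_j$. In neither case does $V$ decrease, so the claim follows.

Now let $\Gamma$ be the Gram matrix, $a=(1-s)^2$ and $w_j=s\omega_j/(1-s)$. Take $X=\Gamma-aI$ and $\zeta_j=a+1/w_j$. Put
\[
Q=\Big(I+\sum w_jP_j\Big)^{-1}=(1-s)r(S(\omega)).
\]
The Woodbury formula gives $W_{jj}=w_j-w_j^2u_j^*Qu_j$. Hence
\[
V=\tr(I-Q)-a\sum_jw_j+a\sum_jw_j^2u_j^*Qu_j .
\]
By \eqref{id}, this equals $s^2n+s^2(1-s)D(\omega)$.
\end{proof}

Next we see how much is gained by perturbing equal weights. For $K\ge1$ let
\begin{equation}\label{dpsi}
d(x)=\frac{xr(x)}K-q(x),\qquad
\psi(x)=q'(x)-\frac{2r(x)-sxr(x)^2}{K}.
\end{equation}

\begin{lemma}\label{gain}
For every compact interval $J\subset(0,\infty)$ there is a $c_J>0$ with the following property. If $S=K^{-1}\sum_jP_j$ has its spectrum in $J$, then there are positive weights $\omega$ with
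\[
D(\omega)\ge\tr d(S)+\frac{c_J}K\sum_j(u_j^*\psi(S)u_j)^2.
\]
\end{lemma}

\begin{proof}
The constants in this proof depend only on $J$. Put $b_j=u_j^*\psi(S)u_j$, $\beta=K^{-1}\sum b_j^2$ and $\omega_j(t)=(1-tb_j)/K$. Since $|b_j|\le C$, these weights lie in $[1/(2K),2/K]$ for $0\le t\le t_0$. With $S_t=S(\omega(t))$ and $\Omega_t=\sum\omega_j(t)^2P_j$, we have
\[
D(\omega(t))=\tr\big[(\Omega_t-(S_t-I)^2)\,r(S_t)\big].
\]
As $\Omega_0=S/K$, the value at $t=0$ is $\tr d(S)$ and the derivative there is $\beta$.

For real $x_j$,
\[
\Big\|\frac1K\sum_jx_jP_j\Big\|_2^2\le\frac1{K^2}\sum_{j,k}x_j^2|u_j^*u_k|^2\le\frac{\|S\|}K\sum_jx_j^2.
\]
So $\|\dot S_t\|_2^2$, $\|\dot\Omega_t\|_2^2$ and $\|\ddot\Omega_t\|_1$ are at most $C\beta$, while $S_t$, $\Omega_t$ and $r(S_t)$ are bounded. Every term in the second derivative of $D(\omega(t))$ contains either $\ddot\Omega_t$ or two factors from $\dot S_t,\dot\Omega_t$. Therefore
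\[
D(\omega(t))\ge\tr d(S)+t\beta-Ct^2\beta,
\]
and a small fixed $t$ proves the lemma.
\end{proof}

\section{Random Subsets of a Frame}

Fix $L\ge1$ and $0<\tau\le1$. Let $\lambda_1,\dots,\lambda_m>0$ satisfy $\Lambda=\sum\lambda_jP_j\le LI$. The {\bf fourth-order frame potential} is
\[
\eta=\sum_{j,k}\lambda_j\lambda_k|u_j^*u_k|^4>0.
\]
Let $\xi_j$ be independent Poisson variables with means $K\lambda_j$, and let $S=K^{-1}\sum\xi_jP_j$. We assume that $K$ is large in terms of $L$ and $\tau$. Constants $C$ depend only on $L,\tau$. Constants $C_f$ may also depend on bounds for the support and for finitely many derivatives of a function $f$.

For an operator $T$, write $T[j,k]=u_j^*Tu_k$ and $T[j]=T[j,j]$. Then
\begin{equation}\label{four}
\sum_j\lambda_j|T[j]|\le L\|T\|_1,\qquad
\sum_{j,k}\lambda_j\lambda_k|T[j,k]|^4\le\|T\|^4\eta.
\end{equation}
It suffices to check the first inequality for $T$ of rank one, where it is Cauchy--Schwarz. For the second, let $\mathcal P=\sum\lambda_jP_j\otimes P_j$. The left side is $\tr[\mathcal P(T\otimes T)\mathcal P(T\otimes T)^*]$, and $\|\mathcal P\|_2^2=\eta$.

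For a bounded function $F$ of $\xi$, let $\Delta_kF=F(\xi+e_k)-F(\xi)$. The Mecke formula and the Poincar\'e inequality for Poisson variables (see \cite{LP}) say that
\begin{equation}\label{poi}
\E\,\xi_kF(\xi)=K\lambda_k\E F(\xi+e_k),\qquad
\Var F\le K\sum_k\lambda_k\E|\Delta_kF|^2.
\end{equation}
Let $G=(S-z)^{-1}$ for nonreal $z$, and let $\theta(w)=(1+w/K)^{-1}$. Then
\begin{equation}\label{sm}
\Delta_kG=-K^{-1}\theta(G[k])\,GP_kG.
\end{equation}
Finally, we recall the Helffer--Sj\"ostrand formula \cite[Section 2.2]{D}. For $f\in C_c^\infty(\mathbb R)$ and any $p$, there is a compactly supported function $\varphi_f$ on $\mathbb C$ with
\begin{equation}\label{hs}
f(x)=\int_{\mathbb C}\frac{\varphi_f(z)}{x-z}\,dA(z),\qquad|\varphi_f(z)|\le C_{f,p}|\im z|^p.
\end{equation}
So we may lose powers of $y=\im z$ in estimates for $G$. By symmetry we take $y>0$. We write $a\lesssim b$ if $a\le Cy^{-p}b$ for $z$ in a bounded set, where $p$ is universal and $C$ may depend on that set.

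The deterministic model for $G$ is a fixed point of the map
\[
\mathcal F_z(T)=\Big(\sum_j\lambda_j\theta(T[j])P_j-z\Big)^{-1}.
\]

\begin{proposition}\label{model}
There is a positive measure $\nu$ with mass $n$ and first moment $\tr\Lambda$, supported within distance $\tau$ of the spectrum of $\Lambda$, so that:
\begin{enumerate}
\item $\big|\E\tr f(S)-\int f\,d\nu\big|\le C_f\,\eta/K^2$ for every $f\in C_c^\infty(\mathbb R)$.
\item If $x\in\mathbb R$ is at distance more than $\tau$ from the spectrum of $\Lambda$, and $T=\mathcal F_x(T)$ with $\|T\|\le2/\tau$, then $\int(t-x)^{-1}d\nu(t)=\tr T$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\bf Step I.} {\it Construction of $\nu$.}

Let $z$ be at distance more than $\tau$ from the spectrum of $\Lambda$. On the ball $\|T\|\le2/\tau$ we have
\[
\Big\|\sum\lambda_j\theta(T[j])P_j-\Lambda\Big\|\le\frac{4L}{\tau K}\le\frac\tau2.
\]
So $\mathcal F_z$ maps the ball into itself, with Lipschitz constant at most $16L/(\tau^2K)\le1/2$.

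For any $z$ with $y>0$, let
\[
\mathcal C_z=\{T:\ \im T\ge0,\ \im(zT)\ge0,\ \|T\|\le1/y\}.
\]
This convex set contains $G$. If $T\in\mathcal C_z$, then $\theta(T[j])$ and $\theta(T[j])/z$ have nonpositive imaginary parts, so $\mathcal F_z(T)\in\mathcal C_z$. Also $|z(1+T[j]/K)|\ge y$, whence
\begin{equation}\label{th}
1\lesssim|\theta(T[j])|\lesssim1,\qquad|\theta(T[j])-1|\lesssim1/K.
\end{equation}

Thus the iterates $\mathcal F_z^k(0)$ are analytic and locally uniformly bounded off the set of real points within distance $\tau$ of the spectrum of $\Lambda$. They converge for large $|z|$. By Vitali's theorem they converge on the whole domain to an analytic $M(z)=\mathcal F_z(M(z))$. We have $M(\bar z)=M(z)^*$, and $M(z)\in\mathcal C_z$ for $y>0$. At infinity the equation gives
\[
\tr M=-n/z-\tr\Lambda/z^2+O(|z|^{-3}).
\]
So $\tr M(z)=\int(t-z)^{-1}d\nu(t)$ for a measure $\nu$ as in the statement. Uniqueness of the fixed point of a contraction gives (2). By \eqref{hs}, (1) will follow from
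\begin{equation}\label{goal}
\|\E G-M\|_1\lesssim\eta/K^2.
\end{equation}

{\bf Step II.} {\it If $N=\mathcal F_z(\E G)$, then $\|\E G-N\|_1\lesssim\eta/K^2$.}

Let $T$ be a fixed operator with $\|T\|\le1$. By \eqref{poi}, \eqref{sm}, Cauchy--Schwarz and \eqref{four},
\begin{equation}\label{var}
\sum_j\lambda_j\Var\big((GT)[j]\big)\lesssim\frac1K\E\sum_{j,k}\lambda_j\lambda_k|G[j,k]|^2|(GT)[k,j]|^2\lesssim\frac\eta K.
\end{equation}
Put $p_j=\E G[j]$. The Mecke formula gives $\E SG=\sum\lambda_jP_j\E[\theta(G[j])G]$. Hence
\[
I=N^{-1}\E G+Z,\qquad Z=\sum_j\lambda_jP_j\,\E\big[(\theta(G[j])-\theta(p_j))G\big].
\]
We expand $\tr(ZT)$ using
\[
\theta(w)-\theta(p)=-\theta(p)^2\frac{w-p}K+\theta(w)\theta(p)^2\frac{(w-p)^2}{K^2}.
\]
The first term produces $1/K$ times a covariance of $G[j]$ and $(GT)[j]$. The second contributes $\lesssim K^{-2}\Var G[j]$. So \eqref{var} gives $|\tr(ZT)|\lesssim\eta/K^2$, that is, $\|Z\|_1\lesssim\eta/K^2$. Since $N-\E G=NZ$, Step II follows.

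{\bf Step III.} {\it Proof of \eqref{goal}.}

Write $\theta_j=\theta(M[j])$, $\theta_j'=\theta(p_j)$, $\beta_j=\lambda_j|\theta_j\theta_j'|$ and $\delta_j=|p_j-M[j]|$. Let $\rho_j=|p_j-N[j]|$, so that $\sum\lambda_j\rho_j\lesssim\eta/K^2$ by Step II and \eqref{four}. We have
\begin{equation}\label{diff}
N-M=\frac1K\sum_k\lambda_k\theta_k\theta_k'(p_k-M[k])\,MP_kN,
\end{equation}
and therefore
\begin{equation}\label{lin}
\delta_j\le\rho_j+\frac1K\sum_k\beta_k\delta_k\,|M[j,k]|\,|N[k,j]|.
\end{equation}
Let $a_j$, $b_j$, $b_j'$ be the imaginary parts of $M[j]$, $p_j$, $N[j]$. Taking imaginary parts in the equations for $M$ and $N$ gives
\begin{align*}
a_k&=y\|Mu_k\|^2+\frac1K\sum_j\lambda_j|\theta_j|^2a_j|M[j,k]|^2,\\
b_k'&=y\|N^*u_k\|^2+\frac1K\sum_j\lambda_j|\theta_j'|^2b_j|N[k,j]|^2.
\end{align*}
Multiply \eqref{lin} by $\beta_j\sqrt{a_jb_j}$, sum over $j$, and apply Cauchy--Schwarz in $j$. We get
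\[
\sum_j\beta_j\delta_j\sqrt{a_jb_j}\le\sum_j\beta_j\rho_j\sqrt{a_jb_j}
+\sum_k\beta_k\delta_k\sqrt{(a_k-y\|Mu_k\|^2)\,b_k'}.
\]
By \eqref{th}, $\|M^{-1}\|,\|N^{-1}\|\lesssim1$. So $y\|Mu_k\|^2\gtrsim1$ and $b_k'\gtrsim1$. In particular $|\sqrt{b_j}-\sqrt{b_j'}|\lesssim\rho_j$. Since $a_j,b_j,\delta_j\lesssim1$, we may replace $b_j$ by $b_j'$ on the left and obtain
\[
\sum_k\beta_k\delta_k\sqrt{b_k'}\Big(\sqrt{a_k}-\sqrt{a_k-y\|Mu_k\|^2}\Big)\lesssim\sum_j\lambda_j\rho_j.
\]
The coefficient of $\delta_k$ is $\gtrsim\lambda_k$. Thus $\sum\lambda_k\delta_k\lesssim\eta/K^2$, and \eqref{goal} follows from \eqref{diff} and Step II.
\end{proof}

Suppose the spectrum of $\Lambda$ lies in $[x_1,x_2]\subset[0,L]$. Apply (1) to a function $0\le f\le1$ which equals $1$ on $[x_1-\tau,x_2+\tau]$ and vanishes off $[x_1-2\tau,x_2+2\tau]$. This gives
\begin{equation}\label{out}
\E\,\#\{\text{eigenvalues of $S$ outside }[x_1-2\tau,x_2+2\tau]\}\le C\eta/K^2.
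\end{equation}

We now show that the gain in Lemma \ref{gain} has the larger order $\eta/K$.

\begin{lemma}\label{score}
Let $f\in C_c^\infty(\mathbb R)$ be real, with $f'\ge c_0>0$ on $[x_1-2\tau,x_2+2\tau]$. If $K\ge C_f/c_0$, then
\[
\E\,\frac1K\sum_j\xi_j\,(f(S)[j])^2\ge\frac{c_0^2\,\eta}{4K}.
\]
\end{lemma}

\begin{proof}
By the Mecke formula the left side is $\sum\lambda_j\E F_j^2$, where
\[
F_j=f(S+P_j/K)[j]=\int\varphi_f(z)\,G[j]\,\theta(G[j])\,dA(z).
\]
Let $h_j=(S-\Lambda)[j]$. Then $\sum\lambda_j\E h_j^2=\eta/K$. By Cauchy--Schwarz it suffices to show that $\sum\lambda_j\E h_jF_j\ge c_0\eta/(2K)$.

The Mecke formula also gives $\E h_jF_j=\sum_k\lambda_k|u_j^*u_k|^2\,\E\Delta_kF_j$. Since
\[
w'\theta(w')-w\theta(w)=\theta(w)\theta(w')(w'-w),
\]
we see from \eqref{sm} that $\Delta_k\big(G[j]\theta(G[j])\big)$ is $-K^{-1}G[j,k]G[k,j]$ times three values of $\theta$. By \eqref{th}, H\"older's inequality and \eqref{four}, these three factors may be replaced by $1$ at a total cost of $C_f\eta/K^2$. Thus
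\begin{equation}\label{cov}
\sum_j\lambda_j\E h_jF_j\ge\frac1K\E\sum_{j,k}\lambda_j\lambda_k|u_j^*u_k|^2\,\Psi(P_k)[j]-\frac{C_f\eta}{K^2},
\end{equation}
where $\Psi(T)=-\int\varphi_f\,GTG\,dA$.

Let $(v_a)$ be an orthonormal eigenbasis of $S$, with eigenvalues $t_a$. Then $\Psi$ multiplies $v_av_b^*$ by the divided difference $f^{[1]}(t_a,t_b)$. On the Hilbert--Schmidt operators define
\[
\mathcal Q(T)=\sum_j\lambda_jT[j]P_j.
\]
We have $0\le\mathcal Q\le L$ and $\tr\mathcal Q^2=\eta$. The double sum in \eqref{cov} equals
\[
\tr(\Psi\mathcal Q^2)=\sum_{a,b}f^{[1]}(t_a,t_b)\,\|\mathcal Q(v_av_b^*)\|_2^2.
\]
The weights $\|\mathcal Q(v_av_b^*)\|_2^2$ are symmetric in $a,b$ and add up to $\eta$. For fixed $a$ their sum over $b$ is at most $L\,v_a^*\Lambda v_a\le L^2$. The divided difference is at least $c_0$ unless $t_a$ or $t_b$ is one of the eigenvalues counted in \eqref{out}. So the expectation of the double sum is at least $c_0\eta-C_f\eta/K^2$, and the lemma follows.
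\end{proof}

\section{A Random Subset is Close to a Good Frame}

The frame bounds of a random subset cannot be controlled independently of the dimension. Nor does \eqref{out} by itself make them easy to repair, since one bad eigenvalue may be caused by many vectors. We will therefore make the repair while the subset is being drawn.

Keep the notation of Section 3, and suppose also that $\Lambda\ge\ell I$, where $0<\ell\le1$. Take $\tau=\ell/100$. Call a vector $\xi^*$ of nonnegative integers {\bf good} if the spectrum of $K^{-1}\sum\xi_j^*P_j$ lies in $[\ell/10,7L]$. Let $\mathcal G$ be the finite set of good vectors, and let $\dist$ denote distance in $\ell_1^m$.

\begin{proposition}\label{repair}
If $K$ is large in terms of $\ell$ and $L$, then $\mathcal G$ is nonempty and
\[
\E\dist(\xi,\mathcal G)\le C\eta/K^2.
\]
\end{proposition}

\begin{proof}
We run a process with $N$ steps and put $h=1/N$. We will let $N\to\infty$ with everything else fixed. Let $w_0=h\sum\lambda_j$. At each step, independently, draw an index $j$ with probability proportional to $\lambda_j$, and toss a coin which shows heads with probability $Kw_0$. The {\it free process} adds the weight $1/K$ to $j$ on heads, and nothing on tails. Let $S_i^0$ be the sum of the $P_j$ with these weights after $i$ steps. The vector of numbers of heads at that time is within total variation distance $N(Kw_0)^2=O(h)$ of independent Poisson variables with means $ihK\lambda_j$.

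We define a {\it modified process}, with operators $S_i$ and $S_0=0$. Put
\[
X^+=S_i-6Lih\,I,\qquad X^-=\tfrac16\ell ih\,I-S_i.
\]
We will maintain $X^\pm<5\tau I$. Let $Q^\pm$ be the spectral projection of $X^\pm$ for $(3\tau,\infty)$, and set
\[
R^\pm=(5\tau-X^\pm)^{-1}Q^\pm,\qquad n_i=\rank Q^++\rank Q^-.
\]
The potential is
\[
\Phi_i=\tr\phi(X^+)+\tr\phi(X^-),\qquad\phi(x)=\Big(\frac1{5\tau-x}-\frac1\tau\Big)_+.
\]
Note that $\phi$ is nondecreasing and vanishes for $x\le4\tau$, and that
\begin{equation}\label{trR}
\tr(R^++R^-)\le\Phi_i+n_i/\tau.
\end{equation}
Call $j$ {\it blocked} if $(R^++R^-)[j]>K/16$. If the index drawn is not blocked, add the same weight as the free process does. If it is blocked, ignore the coin and add the weight $w_0$. In both cases the added operator $wP_j$ has conditional mean $w_0P_j$ given $j$, so its mean given the past is $h\Lambda$.

Let $\beta_i$ be the total weight added at blocked steps, and $\beta_i'$ the total weight the free process added at those steps. Then $\E\beta_i=\E\beta_i'$. If $\Phi_i>h^{-1/2}$ we stop the modified process. From then on we keep $\Phi,\beta,\beta'$ constant and set $n_i=0$.

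{\bf Step I.} {\it For small $h$, the inequalities $X^\pm<5\tau I$ persist, and $\E\Phi_{i+1}\le\E\Phi_i+Ch\,\E n_i$.}

Fix one of the two signs and drop it from the notation. Let $v=Qu_j$ and $v'=u_j-v$. Then
\[
\tfrac12vv^*-v'v'^*\le P_j\le2vv^*+2v'v'^*.
\]
So the new $X$ is dominated by an operator which commutes with $Q$. Its block on the kernel of $Q$ is at most $3\tau+2/K+\ell h\le4\tau$, and does not contribute to the potential. Its block on the range of $Q$ is $X+Y_1-Y_2$, where
\[
(Y_1,Y_2)=(2wvv^*,\,6LhQ)\ \text{ for }X^+,\qquad
(Y_1,Y_2)=(\tfrac16\ell hQ,\,\tfrac12wvv^*)\ \text{ for }X^-.
\]
In both cases the conditional mean of $3Y_1-Y_2$ is at most $0$.

The operators $Z_k=R^{1/2}Y_kR^{1/2}$ satisfy $0\le Z_k\le1/8$. For the weight $1/K$ this holds because $j$ is not blocked. For the other terms it holds for small $h$ because $\|R\|\le h^{-1/2}+1/\tau$. So the new $X$ is less than $5\tau I$. Moreover,
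\[
(I-Z_1+Z_2)^{-1}\le I+(Z_1-Z_2)+2(Z_1-Z_2)^2\le I+\tfrac12(3Z_1-Z_2).
\]
Hence, on the range of $Q$, adding $Y_1-Y_2$ to $X$ increases the trace of $(5\tau-X)^{-1}$ by at most $\frac12\tr[R^2(3Y_1-Y_2)]$, which has nonpositive conditional mean. The function $(5\tau-x)^{-1}-\phi(x)$ is $\tau^{-2}$-Lipschitz. So the mean increase of $\tr\phi(X)$ is at most the mean of $\tau^{-2}\tr(Y_1+Y_2)$, which is at most $Ch\rank Q$.

{\bf Step II.} {\it $\E(\Phi_N+K\beta_N)\le C\eta/K^2$ for small $h$.}

Before stopping, $\|S_i-S_i^0\|_1\le\beta_i+\beta_i'$. So at most $(\beta_i+\beta_i')/\tau$ of the ordered eigenvalues of these two operators differ by more than $\tau$. Apply \eqref{out} to the weights $ih\lambda_j$ and the interval $[ih\ell,ihL]$. For small $h$ the total variation error is absorbed, and we get
\[
\E n_i\le C\eta/K^2+C\,\E\beta_i.
\]
By Markov's inequality and \eqref{trR}, the sum of $\lambda_j$ over the blocked indices is at most $16L(\Phi_i+n_i/\tau)/K$. Thus
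\[
K\,\E\beta_{i+1}\le K\,\E\beta_i+Ch\,\E(\Phi_i+n_i).
\]
With Step I, the numbers $m_i=\E(\Phi_i+K\beta_i)$ satisfy $m_0=0$ and
\[
m_{i+1}\le(1+Ch)m_i+Ch\,\eta/K^2.
\]
This proves Step II. In particular, the probability of stopping is $O(h^{1/2})$.

{\bf Step III.} {\it Rounding.}

Suppose the process was not stopped. Then the spectrum of $S_N$ lies in $[\ell/6-5\tau,\,6L+5\tau]$. Let $b_j$ be the weight which $j$ received at blocked steps, so that $\sum b_j=\beta_N$. We claim that there are nonnegative integer multiples $x_j$ of $1/K$ with
\[
\Big\|\sum(x_j-b_j)P_j\Big\|\le\tau,\qquad\sum x_j\le2\beta_N.
\]
If $\beta_N\le\tau$, take $x_j=0$. Otherwise apply Theorem \ref{kls} to $v_j=u_j\oplus\beta_N^{-1/2}$, where $X_j$ has mean $b_j$ and takes the two nearest multiples of $1/K$ as its values. Since $\Var X_j\le b_j/K$, the bound in that theorem is at most
\[
4\big((1+1/\tau)(7L+1)/K\big)^{1/2}\le\tau.
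\]
The two diagonal blocks give the two inequalities claimed.

Replacing $b_j$ by $x_j$ and multiplying all weights by $K$ produces a good vector. Its distance from the vector of numbers of heads is at most $K\beta_N'+2K\beta_N$. By Step II, this has expectation at most $C\eta/K^2$.

The total number of heads has second moment bounded independently of $N$. So the event that the process stops contributes $o(1)$ to the expected distance from $\mathcal G$. The vector of numbers of heads converges in distribution to $\xi$, and Fatou's lemma completes the proof.
\end{proof}

\section{The Best Riesz Basis Constant}

We can now prove the main theorem. First we rewrite \eqref{g}. The number $a=g(\epsilon,\kappa)^{-2}$ is the solution in $(0,\epsilon)$ of
\[
a+2\chi\sqrt{a(1-\epsilon)}=\epsilon.
\]
Let
\begin{equation}\label{F}
F(y)=\frac y{1+y}-ay,\qquad
y_1=\sqrt{\frac{1-\epsilon}{a\kappa}},\qquad y_2=\kappa y_1.
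\end{equation}
A direct calculation gives
\begin{equation}\label{roots}
F(y)-(1-\epsilon)=\frac{a(y-y_1)(y_2-y)}{1+y}.
\end{equation}

\begin{theorem}\label{main}
For every $\kappa\ge1$ there is a constant $C(\kappa)$ with the following property. Let $(f_j)_{j=1}^m$ be a frame of nonzero vectors for $H_n$ with frame bounds $A$ and $B=\kappa A$, and let $0<\epsilon<1$. Then there is a set $\sigma$ with $|\sigma|>(1-\epsilon)n$ so that for all scalars $(a_j)_{j\in\sigma}$,
\[
\frac1{g(\epsilon,\kappa)}\Big(\sum_{j\in\sigma}|a_j|^2\Big)^{1/2}
\le\Big\|\sum_{j\in\sigma}a_j\frac{f_j}{\|f_j\|}\Big\|
\le C(\kappa)\Big(\sum_{j\in\sigma}|a_j|^2\Big)^{1/2}.
\]
\end{theorem}

\begin{proof}
All constants in this proof depend only on $\kappa$. Take $s=1-\sqrt a$ in Section 2. The function $F$ attains its maximum at $y_0=s/(1-s)$, so $y_1\le y_0\le y_2$. Let
\[
u_j=\frac{f_j}{\|f_j\|},\qquad c_j=\frac{y_1\|f_j\|^2}{y_0A},\qquad\Sigma=\sum_jc_jP_j.
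\]
The spectrum of $\Sigma$ lies in $[y_1/y_0,y_2/y_0]\subset[1/\kappa,\kappa]$. By \eqref{id} and \eqref{roots},
\begin{equation}\label{base}
s^2n-s^2(1-s)\tr q(\Sigma)=\tr F(y_0\Sigma)\ge(1-\epsilon)n.
\end{equation}

Let $\mu=(1-s)/s$ and $T=(\Sigma+\mu)^{-1}$. For large $K$ define
\[
\lambda_j=c_j(1+T[j]/K).
\]
Then $\Sigma\le\Lambda\le2\Sigma$. So Sections 3 and 4 apply with $\ell=1/\kappa$, $L=2\kappa$ and $\tau=\ell/100$. Put $J=[\ell/10,7L]$. Let $\tilde d$ and $\tilde\psi$ be the functions \eqref{dpsi} multiplied by a fixed smooth function which equals $1$ on $J$ and has compact support in $(0,\infty)$. For a vector $\xi$ of nonnegative integers and $S=K^{-1}\sum\xi_jP_j$, let
\[
\mathcal D(\xi)=\tr\tilde d(S)+\frac{c_J}K\sum_j\xi_j(\tilde\psi(S)[j])^2.
\]

{\bf Step I.} {\it For the Poisson vector $\xi$,}
\begin{equation}\label{mean}
\E\mathcal D(\xi)\ge-\tr q(\Sigma)-C\eta/K^2+c\,\eta/K,\qquad c>0.
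\end{equation}

The $\lambda_j$ were chosen so that $T=\mathcal F_{-\mu}(T)$. By Proposition \ref{model}, $\nu$ has mass $n$ and
\[
\int\frac{d\nu(x)}{x+\mu}=\tr T,\qquad\int x\,d\nu(x)=\tr\Sigma+\frac{\tr\Sigma T}K.
\]
We have
\[
s\,q(x)=x+\mu-\frac2s+\frac1{s^2(x+\mu)},\qquad s\,xr(x)=1-\frac\mu{x+\mu}.
\]
Therefore
\[
\int q\,d\nu=\tr q(\Sigma)+\frac{\tr\Sigma T}{sK},\qquad
\frac1K\int xr(x)\,d\nu(x)=\frac{\tr\Sigma T}{sK}.
\]
As $\nu$ is supported in $J$, we get $\int\tilde d\,d\nu=-\tr q(\Sigma)$. On $J$ we have $\psi'=2r^3+O(1/K)\ge c_0>0$ for large $K$. Proposition \ref{model} and Lemma \ref{score} now give \eqref{mean}.

{\bf Step II.} {\it For some $K=K(\kappa)$ there is a good vector $\xi^*$ with $\mathcal D(\xi^*)>-\tr q(\Sigma)$.}

Let $\xi^*$ be a good vector nearest to $\xi$, and let $S^*$ denote the corresponding operator $K^{-1}\sum\xi_j^*P_j$. By \eqref{hs} and the resolvent identity, for $f=\tilde d$ and $f=\tilde\psi$,
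\[
\|f(S)-f(S^*)\|_1\le C\|S-S^*\|_1\le C\|\xi-\xi^*\|_1/K.
\]
The function $\tilde\psi$ is bounded. Also $K^{-1}\sum\xi_j^*|Z[j]|\le7L\|Z\|_1$ for every operator $Z$, as in \eqref{four}. Hence
\[
|\mathcal D(\xi)-\mathcal D(\xi^*)|\le C\|\xi-\xi^*\|_1/K.
\]
By Proposition \ref{repair}, \eqref{mean} remains true for $\xi^*$ with a larger $C$. Since $\eta>0$, any sufficiently large $K$ proves Step II, and the choice does not depend on $\eta$.

{\bf Step III.} {\it The choice of $\sigma$.}

Consider the sequence consisting of $\xi_j^*$ copies of each $u_j$. Lemma \ref{gain} gives it weights $\omega$ with $D(\omega)\ge\mathcal D(\xi^*)>-\tr q(\Sigma)$. By Proposition \ref{ri} and \eqref{base}, it has a subsequence of more than $(1-\epsilon)n$ terms whose Gram matrix exceeds $aI$. This subsequence is linearly independent, so it uses no index twice. Since $\xi^*$ is good, its Gram matrix has norm at most $7LK$. The theorem follows with $C(\kappa)=\sqrt{14\kappa K}$.
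\end{proof}

Since $g(\epsilon,\kappa)\ge1/\epsilon$, we obtain the following form of \cite[Theorem 4.3]{C}.

\begin{corollary}\label{cor}
Let $(f_j)$ be a frame for $H_n$ with frame bounds $A,B$ and $0<\alpha\le\|f_j\|\le\beta$. For every $0<\epsilon<1$ it has more than $(1-\epsilon)n$ elements with Riesz basis constant
\[
\max\{g(\epsilon,B/A)/\alpha,\ \beta\,C(B/A)\}.
\]
This equals $g(\epsilon,B/A)/\alpha$ whenever $\epsilon\le1/(\alpha\beta\,C(B/A))$.
\end{corollary}

\section{Frames Containing No Better Subsets}

It remains to see that $g$ cannot be lowered. The example is Srivastava's Gaussian one (see \cite[Section 1]{MSS3}), with a covariance chosen to fit $\kappa$.

\begin{proposition}\label{sharp}
Let $\kappa\ge1$, $0<\epsilon<1$ and $\delta>0$. For all large $n$ there is a normalized frame for $H_n$, with frame bounds of ratio $\kappa$, in which every set of at least $(1-\epsilon)n$ elements has smallest singular value at most $1/g(\epsilon,\kappa)+2\delta$.
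\end{proposition}

\begin{proof}
It suffices to work in $\mathbb R^n$. Let $\gamma=1-\epsilon$ and use the notation \eqref{F}. Since $F'(y_1)\ge0\ge F'(y_2)$, there is a probability measure $\pi$ on $\{y_1,y_2\}$ with $\int yF'(y)\,d\pi=0$. By concavity,
\begin{equation}\label{conc}
\int F(wy)\,d\pi(y)\le\int F(y)\,d\pi(y)=\gamma\qquad(w>0).
\end{equation}
Let $\bar y$ be the mean of $\pi$. Let $T_n$ be diagonal with entries in $\{y_1,y_2\}$ whose distribution tends to $\pi$. Take $m=\lfloor n^{3/2}\rfloor$ independent standard Gaussian vectors $\omega_j$, and put
\[
f_j=(n\bar y)^{-1/2}T_n^{1/2}\omega_j.
\]

Fix $k=\lceil\gamma n\rceil$ of the $f_j$. By the theorem of Marchenko and Pastur \cite{MP}, the eigenvalue distribution of their Gram matrix converges in probability to a law whose Stieltjes transform $v(z)$ satisfies
\[
\int\Big(\frac{wy}{1+wy}-zwy\Big)d\pi(y)=\gamma,\qquad w=\gamma v(z)/\bar y.
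\]
At a real point $z$ to the left of the support, this equation holds with $w>0$. So \eqref{conc} forces $z\le a$. The limit law therefore gives positive mass to $[0,(\sqrt a+\delta)^2)$.

Let $s_i$ be the singular values of these $k$ vectors. Then $\sum_i(\sqrt a+\delta-s_i)_+$ has mean at least $cn$ for large $n$. As a function of the Gaussian entries it has a Lipschitz constant independent of $n$. By Gaussian concentration it vanishes with probability at most $e^{-c'n^2}$. There are at most $2^m$ subsets. So with probability tending to one, every $k$ of the $f_j$ have a singular value below $\sqrt a+\delta$.

Also $\max_j|\,\|f_j\|-1|\to0$ and $\|m^{-1}\sum\omega_j\omega_j^*-I\|\to0$ in probability. After applying an operator within $o(1)$ of the identity, we may assume that $\sum f_jf_j^*$ is exactly a multiple of $T_n$.

Finally we normalize. Replacing $(f_j,f_m)$ by
\[
(\cos t\,f_j+\sin t\,f_m,\ -\sin t\,f_j+\cos t\,f_m)
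\]
preserves the frame operator. It changes $\|f_j\|^2$ at the rate $2\langle f_j,f_m\rangle$, which is almost surely nonzero. Arbitrarily small rotations for $j=1,\dots,m-1$ therefore make all the ratios $\|f_j\|^2/\sum_i\|f_i\|^2$ rational. Repeat each $f_j/\|f_j\|$ a number of times proportional to $\|f_j\|^2$. The result is a normalized frame whose frame operator is a multiple of $T_n$. The bound $\sqrt a+\delta$ has changed only by $o(1)$, and a set containing a repeated vector is linearly dependent. This proves the proposition.
\end{proof}

Thus, for $\epsilon\le1/C(\kappa)$, the number $g(\epsilon,\kappa)$ is exactly the best Riesz basis constant valid for all normalized frames with $B/A=\kappa$. The examples have growing redundancy; for fixed redundancy the lower estimate can be improved \cite{MSS3}.

We have not determined the best $C(\kappa)$. For tight frames, Gaussian vectors suggest that the interval in Theorem \ref{main} should be
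\[
[\,1-\sqrt{1-\epsilon},\ 1+\sqrt{1-\epsilon}\,].
\]
This would make $g(\epsilon,1)$ the best Riesz basis constant for every $\epsilon$. Our argument needs $K$ to be large, and it does not prove this.

\end{document}
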